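\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Many macroscopic loops in a uniform meandric system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We treat meandric systems as the refinements of a planar hypermap and
use a signed count of their loops to show that a uniform
meandric system has many macroscopic loops. This answers, for the
graph-distance diameter, a question of Borga, Gwynne and Park.
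\end{abstract}

\maketitle

\section*{Introduction}

A meandric system of order $n$ is a family of disjoint loops crossing a
line at $2n$ points. Uniform random meandric systems have been studied
in combinatorics, in free probability and as a model of percolation on a
random planar map, see~\cite{BGP,CKST,FT,GNP,Kargin} and the recent
numerical study~\cite{Wei}. F\'eray and Th\'evenin~\cite{FT} proved that
the number of loops is asymptotically linear in $n$, but this count is
dominated by loops of bounded size. Borga, Gwynne and Park~\cite{BGP}
proved that the graph formed by the loops and the line has diameter
$n^{1/d+o(1)}$, where $d\approx 3.6$ is the dimension of
$\sqrt2$-Liouville quantum gravity, and that at least one loop has
diameter $n^{1/d+o(1)}$ as well. Their argument leaves open the
possibility that all long strands belong to the same loop. They ask
in~\cite[Section~1.1, Question~3]{BGP} whether there is typically one
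loop that is much larger than the others, or whether there are several
large loops of comparable size.

We show that the second alternative holds when size is measured by the
diameter. For $0<a<1/d$ there are, with overwhelming probability, at
least
$$
n^{1-ad-o(1)}
$$
loops of diameter at least $n^a$. In particular, for every $k$, the
$k$th largest diameter is $n^{1/d+o(1)}$. The exponent $1-ad$ is the one
suggested by the scaling limit conjectured in~\cite{BGP}. We do not
determine the number of points on the largest loops.

We use a signed count of loops, which can also be read off
the Whitney polynomial of a hypermap, due to Cori
and Hetyei~\cite{CH}. This polynomial is a sum over the noncrossing refinements of
the hyperedges, and in the planar case its two variables count two kinds
of loops, called wet and dry. Each of these two numbers is hard to
control, but their difference only depends on the number of cycles of
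the refinement. Hence the signed number of the \emph{large} loops is a
local quantity: it is this difference minus the contribution of the
small loops. We prove by a parity argument that this quantity has a
large variance, and then that a few loops cannot produce a large
variance.

Our paper is organized as follows. The Preliminaries contain the
notation and the results on distances that we quote.
Section~\ref{sec:wet} identifies meandric systems with refinements and
states the identity on wet and dry loops. In Section~\ref{sec:cut} we
cut a meandric system into small pieces in such a way that wet and dry
may be exchanged independently in different places. The parity argument
is in Section~\ref{sec:three}, and Section~\ref{sec:count} turns the
variance into a number of loops. The main result,
Theorem~\ref{thm:main}, is shown in Section~\ref{sec:main}. We indicate
in each section which ideas come from earlier work.

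\section{Preliminaries}
\label{sec:prelim}

\subsection{Hypermaps}

We follow the terminology of~\cite{CH}. Let $\sigma$ and $\alpha$ be
permutations of a set of $N$ labels. We write $z(\alpha)$ for the number
of cycles of $\alpha$ and $\kappa(\sigma,\alpha)$ for the number of
orbits of the group generated by $\sigma$ and $\alpha$. If there is one
orbit then $(\sigma,\alpha)$ is a \emph{hypermap}, whose \emph{vertices}
are the cycles of $\sigma$ and whose \emph{hyperedges} are the cycles of
$\alpha$. A \emph{refinement} $\beta\leq\alpha$ is obtained by choosing
a noncrossing partition of each hyperedge and turning each block into a
cycle, in the inherited cyclic order. The \emph{Whitney polynomial} of a
hypermap is
\begin{equation}
\label{eq:whitney}
\sum_{\beta\leq\alpha}
u^{\kappa(\sigma,\beta)-1}\,v^{\kappa(\sigma,\beta)+N-z(\beta)-z(\sigma)}.
\end{equation}

\subsection{Meandric systems}

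A \emph{Dyck word of size $n$} is a word of $n$ letters $+$ and $n$
letters $-$ in which no prefix has more letters $-$ than $+$. Matching
its letters as parentheses gives $n$ noncrossing \emph{arcs}. A
\emph{meandric system of order $n$} is a pair
$\omega=(x_1\cdots x_{2n},\,y_1\cdots y_{2n})$ of Dyck words. We draw
their arcs on the \emph{points} $1,\ldots,2n$ of a line, the first word
above and the second one below. The arcs form disjoint \emph{loops}. The
arcs in one half-plane divide that half-plane into \emph{faces}. The
word ``under'' will always mean ``between the arc and the line''.

The graph $G(\omega)$ has the points as its vertices. Its edges are the
arcs, the pairs $\{i,i+1\}$, and $\{1,2n\}$. The \emph{diameter} of a
loop is the largest $G(\omega)$-distance between two of its points. Two
independent sequences of fair signs, indexed by $\mathbb Z$, define in
the same way a graph $G_\infty$ on $\mathbb Z$.

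A sequence indexed by $n$ is \emph{negligible} if it is $O(n^{-A})$ for
every $A$. An event has \emph{overwhelming probability} if the
probability of its complement is negligible. A uniform meandric system
of order $n$ is obtained by conditioning $4n$ independent fair signs on
an event whose probability has order $n^{-3}$. Negligible probabilities
remain negligible under this conditioning.

\subsection{Distances}

Let $d$ be the dimension of $\sqrt2$-Liouville quantum gravity. It is
known that $3.55<d<3.64$, see~\cite[Section~1.3]{BGP}. We quote three
results.

\begin{theorem}[{\cite[Proposition~1.4]{BGP}}]
\label{thm:diam}
For every $\zeta>0$, the graph of a uniform meandric system of order $n$
has diameter at most $n^{1/d+\zeta}$ with overwhelming probability.
\end{theorem}

Consider two independent two-sided standard Brownian motions and the
intervals $I_i=[(i-1)/m,i/m]$. The \emph{mated-CRT map} $H_m$ is the
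graph on $\mathbb Z$ in which $i<j$ are adjacent if, for one of the two
motions, neither the minimum on $I_i$ nor the minimum on $I_j$ exceeds
the minimum on $[i/m,(j-1)/m]$. The law of $H_m$ does not depend on $m$.

\begin{theorem}[{\cite[Theorem~2.1]{GHS}}]
\label{thm:coupling}
There is a constant $C$ and, for each $N$, a coupling of $G_\infty$ and
$H_m$ such that the following holds with probability tending to $1$ as
$N\to\infty$. If two integers in $[-N,N]$ are adjacent in one of the two
graphs, then the other graph contains a path between them that stays in
$[-N,N]$ and has length at most $C\log^3N$.
\end{theorem}

The next statement describes the embedding of $H_m$ by a space-filling
curve on a quantum cone, in the circle average normalization. The curve
and the properties (1) and (2) come from the mating of trees
theorem~\cite{DMS}. Property (3) is given by~\cite[Theorem~1.4 and
Proposition~4.4]{DG}. We call $\eta(I_i)$ the \emph{cell} of the vertex
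$i$.

\begin{theorem}[\cite{DG,DMS}]
\label{thm:embedding}
The two Brownian motions may be coupled with a continuous surjection
$\eta:\mathbb R\to\mathbb C$ having the following properties.
\begin{enumerate}
\item Almost surely $\eta^{-1}(0)=\{0\}$, and $|\eta(t)|\to\infty$ as
$|t|\to\infty$.
\item Almost surely, the cells meeting any line segment induce a
connected subgraph of $H_m$.
\item Let $\zeta>0$, and let the closed disk $B(z,2s)$ lie in the open
unit disk and avoid $0$. With probability tending to $1$ as
$m\to\infty$, each cell meeting $B(z,s)$ has $H_m$-distance at least
$m^{1/d-\zeta}$ from each cell meeting the complement of $B(z,2s)$.
\end{enumerate}
\end{theorem}

\section{The wet and the dry loops of a meandric system}
\label{sec:wet}

\begin{definition}
A \emph{coloring} of a meandric system assigns the colors $+1$ (black)
and $-1$ (white) to the regions between the loops, so that the two sides
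of each loop have different colors. The \emph{sign} of a loop is the
color immediately inside it. The color $\chi(a)$ of an arc $a$ is the
color of the face immediately under it.
\end{definition}

Each system has two colorings. Take the one whose unbounded region is
white, and consider the planar hypermap
$$
\sigma=(1,1')(2,2')\cdots(n,n'),\qquad
\alpha=(1,2,\ldots,n)(n',\ldots,2',1').
$$
Identify the vertex $(i,i')$ with the black segment $[2i-1,2i]$ of the
line. The black faces above and below the line define two noncrossing
partitions of these segments, that is, a refinement $\beta$ of $\alpha$.
This is the classical bijection between meandric systems and pairs of
noncrossing partitions, see~\cite{GNP}. The loops bound the paper model
of $(\sigma,\beta)$ described in~\cite[Section~4]{CH}. In the language
used there, the loops of sign $+1$ are the wet coastlines and the loops
of sign $-1$ bound the dry faces. The next identity compares the two
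exponents in~\eqref{eq:whitney}.

\begin{proposition}
\label{prop:euler}
In a colored meandric system, the sum of the signs of all loops equals
$\frac12\sum_a\chi(a)$, where $a$ runs over all arcs.
\end{proposition}
\begin{proof}
Exchanging the colors negates both sides, so we may assume that the
unbounded region is white. The incidence graph of the $n$ black segments
and the $z(\beta)$ black faces is a plane graph with $2n$ edges and
$\kappa(\sigma,\beta)$ components. Its components correspond to the
loops of sign $+1$, and its bounded regions to the loops of sign $-1$.
By Euler's formula there are $\kappa(\sigma,\beta)+n-z(\beta)$ of the
latter. The sum of the signs is therefore $z(\beta)-n$. On the other
hand, $z(\beta)$ of the $2n$ arcs are black, and so
$\sum_a\chi(a)=2z(\beta)-2n$.
\end{proof}

\begin{example}
The system $({+}{+}{-}{-},\,{+}{-}{+}{-})$ consists of one loop. If its
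inside is black, then the upper arc $(2,3)$ is white and the other three
arcs are black. Both sides of the identity equal $1$.
\end{example}

\section{Cutting a meandric system into pieces}
\label{sec:cut}

We want to exchange the two colors in one part of a meandric system
without affecting the rest. To this end we select a random set of arcs,
which cut the two half-planes into small pieces. The selection rule is
designed to make the total weight of the pieces of size $k$ an exact
geometric sequence, and it depends on the following lemma. We fix
$$
b=0.99,\qquad \rho=b(1+b)^2,\qquad w_k=(1-b)^2(1+b)\rho^k,\qquad
\lambda=\rho/4 .
$$
Note that $4b^2<\rho$ and $0.98<\lambda<1$.

\begin{lemma}
\label{lem:series}
There are numbers $p_k$ with $0<p_k\leq p_0(4b^2)^k$ such that
$t_k=p_k+w_k$ satisfies
$$
t_0=1\qquad\text{and}\qquad t_{k+1}=\sum_{i+j=k}p_it_j .
$$
\end{lemma}
\begin{proof}
Let $y$ be the power series in $x$ given by $y=b^2x(1+y)^2$, and put
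$$
P=\sum_{k\geq0}p_kx^k=(1+y)\left(b^2+\frac{b(1-b^2)}{1-by}\right).
$$
The coefficient of $(b^2x)^k$ in $(1+y)y^j$ counts the nonnegative walks
with $2k$ steps $\pm1$ that go from $0$ to $2j$. There are at most $4^k$
such walks for all $j$ together, and the bounds on $p_k$ follow.
Substituting $x=y/(b^2(1+y)^2)$ gives
$$
W=\sum_{k\geq0}w_kx^k=\frac{w_0(1+y)^2}{(1-by)(1-y/b)}
\quad\text{and}\quad
1-xP=\frac{1-y/b}{(1+y)(1-by)} .
$$
Since $(1-y/b)(b+b^2-b^3-b^3y)+w_0(1+y)=(1-by)^2$, we also have
$P+W=(1+y)(1-by)/(1-y/b)$. Thus $(P+W)(1-xP)=1$, which is the stated
recurrence.
\end{proof}

Put $c_k=w_k/t_k$. By the lemma $c_k\geq c_0=w_0$, and $1-c_k$ tends to
zero exponentially fast.

\begin{definition}
\label{def:cut}
Given a Dyck word, add a \emph{root arc} covering all of it and visit
the arcs from the inside out. The \emph{load} of an arc is the number of
arcs under it that are neither cut nor lie under a cut arc. We
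\emph{cut} an arc of load $k$ with probability $c_k$. We retain only the
outcomes in which the root arc is cut. The cut arcs then divide the
half-plane into \emph{pieces}. The uncut arcs in a piece $P$ spell a
Dyck word $T_P$, whose size we denote by $k(P)$.
\end{definition}

The probability of a given outcome is $\prod_P p(T_P)$, where for a word
$T$ of size $k$ we set
$$
p(T)=c_k\prod_{a\in T}\bigl(1-c_{|a|}\bigr),
$$
and $|a|$ is the number of arcs of $T$ under $a$. This weight does not
depend on the places at which cut arcs are attached to $T$. Decompose
$T$ at its first arc and use $(1-c_i)t_i=p_i$. Lemma~\ref{lem:series}
then shows by induction that the products $\prod_a(1-c_{|a|})$ sum to
$t_k$. Hence
\begin{equation}
\label{eq:geometric}
\sum_{T\text{ of size }k}p(T)=w_k=w_0\rho^k .
\end{equation}

We cut both words of a colored meandric system. If its order is $n\geq0$
then we give the outcome the weight
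$$
\nu=16^{-n}\prod_P p(T_P).
$$
This defines a finite measure $\nu$ on the outcomes of all orders. For a
fixed colored system, the sum of the products $\prod_Pp(T_P)$ is the
probability that both root arcs are cut, which lies in $[w_0^2,1]$.
Consequently, a set of systems of order $n$ has negligible
$\nu$-measure if and only if it has negligible uniform probability.

\begin{definition}
List the positions of the letters in the order
$x_1,y_1,x_2,y_2,\ldots$, and call them \emph{slots}. The ends of the
cut arcs are \emph{tokens}. We regard the two root arcs as a single cut
arc, the \emph{root}, with tokens at $y_0$ and $x_{2n+1}$ and with the
color of the unbounded region. A \emph{run} $e$ is the stretch between
two consecutive tokens. It contains $2r_e$ or $2r_e+1$ slots, and we
call $r_e$ its \emph{length}.

The \emph{skeleton} $K$ records the order of the tokens, their sides and
the way they are paired. We view it as a graph on the sphere. Its
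vertices are the tokens, the two tokens of the root being identified,
and its edges are the runs and the other cut arcs. Its faces are the
pieces.
\end{definition}

The skeleton determines the parity of the number of slots in each run.
It follows that
\begin{equation}
\label{eq:size}
2k(P)=\sum_{e\text{ on }P}(r_e+\delta_{e,P}),
\end{equation}
where the numbers $\delta_{e,P}\in\{0,1\}$ only depend on $K$.
Similarly, $2n-\sum_er_e$ only depends on $K$.

We now add two kinds of auxiliary randomness to $\nu$. First, following
Edwards and Sokal~\cite{ES}, we \emph{freeze} each run of even length
independently with probability $1-\lambda$. An \emph{island} is a
component of the subgraph of $K$ formed by the cut arcs and the frozen
runs. Second, for each piece $P$ we put $T_{P,k(P)}=T_P$, and for each
$k\neq k(P)$ we choose an independent Dyck word $T_{P,k}$ of size $k$
with law $p(T)/w_k$.

\begin{definition}
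The \emph{frame} consists of the skeleton, the numbers
$q_e=\lfloor r_e/2\rfloor$, the set of frozen runs, and all words
$T_{P,k}$. For an island $I$, let $\xi_I$ be the color of the cut arc
containing its leftmost token.
\end{definition}

\begin{theorem}
\label{thm:signs}
Given the frame, the signs $\xi_I$ are independent and uniform, and they
determine the colored meandric system. Negating $\xi_I$ negates the
color of each cut arc in $I$ and of no other cut arc. A run changes its
length, between $2q_e$ and $2q_e+1$, exactly when one of its ends is
negated and the other is not.
\end{theorem}
\begin{proof}
Fix the skeleton. A cut arc whose left end is at the point $i$ has
$(-1)^i$ times the color of the root, and its right end has the opposite
parity. Thus a run $e$ whose ends belong to the cut arcs $a$ and $a'$
satisfies
\begin{equation}
\label{eq:parity}
(-1)^{r_e}=\pm\chi(a)\chi(a'),
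\end{equation}
with a sign depending only on $K$. Conversely, choose the colors of the
cut arcs and the numbers $q_e\geq0$ arbitrarily, and define the lengths
$r_e$ by~\eqref{eq:parity}. Then each cut arc covers an even number of
points, so each piece has an even number of slots. Any choice of Dyck
words of the right sizes for the pieces gives exactly one outcome with
skeleton $K$.

By~\eqref{eq:geometric}, the total weight of these outcomes is a
constant depending on $K$ times $16^{-n}\rho^{2n}=\lambda^{2n}$. It is
therefore proportional to $\prod_e\lambda^{r_e}$. The words $T_{P,k}$
are independent of each other and of the lengths. After freezing, the
run $e$ contributes $\lambda^{2q_e}\cdot\lambda$ if it is not frozen,
whatever its parity. It contributes $\lambda^{2q_e}(1-\lambda)$ if it is
frozen, and then it must be even. So, given the frame, the colors of the
cut arcs are uniform among those that make all frozen runs even.
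By~\eqref{eq:parity}, these colorings are obtained from any one of them
by negating an arbitrary set of islands.
\end{proof}

The order of the system changes with the signs. We therefore treat $n$
as a large fixed parameter and put $L=\log^8n$.

\begin{definition}
A frame is \emph{tame} if each island has at most $L$ tokens, the sum of
the numbers $4q_e+4$ over the runs of any piece is at most $L$, and
their sum over all runs is at most $24n$.
\end{definition}

\begin{lemma}
\label{lem:tame}
The set of outcomes of order $n$ whose frame is not tame has negligible
$\nu$-measure.
\end{lemma}
\begin{proof}
There are at most $4n+1$ runs and $\sum_e r_e\leq2n$, so the last
condition always holds. Let $\ell=\lceil\log^2n\rceil$. In a sequence of
fair signs, the probability that $\ell$ arcs follow each other side by
side, starting at a given point, is $2^{-\ell}$. Outside a negligible
set, each face is thus bounded by at most $\ell$ arcs. Since $1-c_k$
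decays exponentially, we may also assume that no uncut arc has load
greater than $\ell$. Then each piece contains $O(\ell^2)$ arcs and is
bounded by $O(\ell^3)$ cut arcs. Upper and lower slots alternate, so the
piece also has $O(\ell^3)$ runs and slots, and $L$ has order $\ell^4$.

Finally, a cut arc is incident to at most four runs, and each is frozen
with probability less than $0.02$. The number of cut arcs in an island
is dominated by the size of a subcritical branching process with at most
four children per individual. This size has an exponential tail.
\end{proof}

Suppose the frame is tame. Send each point to the last token not
following its upper slot. Send each token to its own point, and the root
to the point $1$. For every choice of the signs, these two maps have the
following properties, since each piece has diameter at most $L$ in $K$
and each run has at most $L$ slots.
\begin{equation}
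\label{eq:quasi}
\parbox{0.8\textwidth}{Each map multiplies distances, in $G(\omega)$ and
in $K$ respectively, by at most $2L$. Each of their two compositions
moves a vertex by at most $2L$.}
\end{equation}

\section{Exchanging the colors in three regions}
\label{sec:three}

In this section and in the next one we fix a tame frame and a number
$R\geq L$. Distances are measured in $K$, and the only randomness is
that of the signs $\xi_I$.

\begin{definition}
The \emph{support} of a loop is the set of pieces bordering a run that
contains, or ends at, a slot of the loop. The loop is \emph{large} if
the set of the tokens on these pieces has diameter greater than $R$. We
write $Q$ for the sum of the signs of the large loops.
\end{definition}

We may trace a loop by passing alternately from a slot to the other slot
of the same point, and from a slot to the other end of its arc. Doing so
only uses the lengths of the runs of the pieces in its support. Hence,
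for a set $A$ of pieces, the sum $g_A$ of the signs of the loops with
support $A$ only depends on the islands meeting the pieces in $A$.
Negating all these islands preserves the run lengths and reverses the
colors, so it negates $g_A$.

Let $a(P)$ be the cut arc covering the piece $P$. For a Dyck word $T$,
let $e(T)$ be the number of its arcs of even depth minus the number of
its arcs of odd depth, the outermost arcs having depth $1$.
Proposition~\ref{prop:euler} gives
\begin{equation}
\label{eq:local}
2Q=\sum_{a}\chi(a)+\sum_P\chi(a(P))\,e(T_{P,k(P)})-\sum_A2g_A .
\end{equation}
Here $a$ runs over the cut arcs other than the root, and $A$ runs over
the sets of pieces whose tokens form a set of diameter at most $R$. Each
term of~\eqref{eq:local} has a \emph{domain}: the tokens of $a$, of $P$,
or of the pieces in $A$. The domain has diameter at most $R$. The term
only depends on the islands meeting its domain, and it is negated when
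all of them are negated.

We will show that the terms of~\eqref{eq:local} cannot cancel each other
in a two-dimensional part of $K$. The following notion expresses what we
need of two-dimensionality.

\begin{definition}
\label{def:triangle}
Let $W$ be a set of vertices of a graph. A \emph{triangle of width $r$
in $W$} is a closed walk $\Gamma$, divided into three consecutive walks
$\Gamma_1,\Gamma_2,\Gamma_3$, with the following two properties. Every
vertex within distance $r$ of $\Gamma$ belongs to $W$, and no vertex is
within distance $r$ of all three walks.
\end{definition}

Let $W$ be a set of consecutive tokens, not containing the root, and let
$\Gamma$ be a triangle of width $10R$ in $W$. The edges traversed an odd
number of times by $\Gamma$ form the boundary of a set $\mathcal D$ of
pieces. We choose $\mathcal D$ so that it contains no piece at the root.
At a token not on $\Gamma$, either all incident pieces belong to
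$\mathcal D$ or none of them does. The tokens outside $W$ are connected
to the root by runs avoiding $\Gamma$, so none of them lies on a piece
of $\mathcal D$. A path from such a token to a piece of $\mathcal D$
must meet $\Gamma$, and therefore
\begin{equation}
\label{eq:far}
\text{the tokens of $\mathcal D$ have distance greater than $10R$ from
the tokens outside $W$.}
\end{equation}

Give each island the \emph{label} $i\in\{1,2,3\}$ of a walk $\Gamma_i$
nearest to it, and give the same label to its tokens. A token $x$ of
label $i$ satisfies
\begin{equation}
\label{eq:label}
\dist(x,\Gamma_i)\leq\dist(x,\Gamma)+L .
\end{equation}
Let $U_i$ be the set of the islands of label $i$ that meet a piece of
$\mathcal D$. An \emph{$ij$-edge} is an edge of $K$ whose ends have the
labels $i$ and $j$. The first step is a version of Sperner's lemma.

\begin{lemma}
\label{lem:sperner}
The walk $\Gamma$ traverses $12$-edges an odd number of times.
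\end{lemma}
\begin{proof}
By~\eqref{eq:label} and the width of the triangle, $\Gamma_1$ contains
no $23$-edge, $\Gamma_2$ no $13$-edge and $\Gamma_3$ no $12$-edge. For
the same reason, the corner between two of the walks does not carry the
label of the third one. Let $x$ be the corner between $\Gamma_1$ and
$\Gamma_2$. On $\Gamma_1$, the $12$-edges are the steps that enter or
leave label $2$. Their number is odd exactly when $x$ has label $2$.
Likewise, the number of $12$-edges on $\Gamma_2$ is odd exactly when $x$
has label $1$. Exactly one of these two cases occurs.
\end{proof}

\begin{proposition}
\label{prop:three}
Fix any values of the signs. For $s\in\{\pm1\}^3$, let $Q(s)$ be the
value of $Q$ after the signs of the islands in $U_i$ have been
multiplied by $s_i$, for $i=1,2,3$. Then
$$
\sum_{s}s_1s_2s_3\,Q(s)
$$
is an odd integer. In particular, $Q(s)$ is not constant.
\end{proposition}
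\begin{proof}
We evaluate the sum term by term, using~\eqref{eq:local}. A term whose
domain misses one of $U_1,U_2,U_3$ contributes zero. Consider a term $f$
whose domain contains tokens $x_1,x_2,x_3$ of $U_1,U_2,U_3$.
By~\eqref{eq:label},
$$
\dist(x_1,\Gamma_i)\leq R+\dist(x_i,\Gamma)+L\leq\dist(x_1,\Gamma)+3R
\qquad\text{for } i=1,2,3,
$$
and so $\dist(x_1,\Gamma)>7R$. The ball of radius $R$ around $x_1$
avoids $\Gamma$ and contains a token of $\mathcal D$. Hence all pieces
incident to this ball belong to $\mathcal D$, and the whole domain of
$f$ lies in $U_1\cup U_2\cup U_3$. It follows that $f(-s)=-f(s)$, and
the contribution of $f$ is
$$
\frac12\sum_ss_1s_2s_3f(s)=\sum_{s:\,s_1=1}s_2s_3f(s)
\equiv\sum_{s:\,s_1=1}f(s)\pmod 2 .
$$
The two tokens of a cut arc have the same label, so $f$ does not belong
to the first sum in~\eqref{eq:local}. We distinguish two cases.

\smallskip
\noindent{\bf Case 1:} $f=-2g_A$. The contribution is even.

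\smallskip
\noindent{\bf Case 2:} $f$ is the term of a piece $P$. Then
$P\in\mathcal D$, and $f\equiv k(P)\pmod2$. We sum~\eqref{eq:size} over
the four vectors $s$ with $s_1=1$, and divide by $2$. A run whose ends
have the same label keeps its length, and contributes the even number
$2(r_e+\delta_{e,P})$. A run whose ends have different labels has length
$2q_e$ twice and $2q_e+1$ twice, and contributes the odd number
$4q_e+1+2\delta_{e,P}$. So the contribution of $f$ has the parity of the
number of label changes around $P$. On a closed walk, the numbers of
$12$-edges, $13$-edges and $23$-edges have the same parity. The
contribution of $f$ thus has the parity of the number $n_{12}(P)$ of
$12$-edges around $P$.

\smallskip
If a piece $P\in\mathcal D$ misses one of the three labels, then
$n_{12}(P)$ is even. The sum in the statement is therefore congruent to
$\sum_{P\in\mathcal D}n_{12}(P)$ modulo $2$. As $\Gamma$ is the boundary
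of $\mathcal D$ modulo $2$, this is odd by Lemma~\ref{lem:sperner}.
\end{proof}

\begin{remark}
The simplest instance of this phenomenon is a triangle whose corners
have the colors $s_1,s_2,s_3$, with one strand separating the black
corners from the white ones if both colors occur. The number of black
regions minus the number of white regions is
$(s_1+s_2+s_3+s_1s_2s_3)/4$. Proposition~\ref{prop:three} says that the
small loops cannot remove the cubic term. It was suggested by the work
of Levin and Gu~\cite{LG}, where the parity of the number of domain
walls distinguishes two quantum phases with a spin flip symmetry.
Exchanging the colors in a region is also the basic move in~\cite{CGHP},
where it is used to find long loops on the hexagonal lattice.
\end{remark}

\begin{theorem}
\label{thm:variance}
Assume that there are $Z$ disjoint sets of consecutive tokens, none
containing the root, and a triangle of width $10R$ in each of them. Then
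$\Var Q\geq 7Z/64$.
\end{theorem}
\begin{proof}
Form the sets $U_1,U_2,U_3$ for each triangle. By~\eqref{eq:far}, the
sets belonging to different triangles are at distance greater than $R$,
so no domain meets two of them. Sample uniform signs, and then apply an
independent uniform vector $s$ at each triangle. The resulting signs are
again uniform. Given the first sample, \eqref{eq:local} writes $Q$ as a
constant plus a sum of $Z$ independent integer valued variables. Each of
them is a function of eight equally likely states, and it is not
constant by Proposition~\ref{prop:three}. Its variance is at least
$7/64$.
\end{proof}

\section{Counting loops through the variance of their signed sum}
\label{sec:count}

The trivial inequality $\Var Q\leq\E N^2$, where $N$ is the number of
large loops, would give only the square root of the bound we want. In
this section we avoid this loss by using the fact that a loop can be
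discovered by following it. The first step below adapts the fluctuation
argument of Aizenman, Kesten and Newman~\cite{AKN}, in the martingale
form used by Hutchcroft~\cite{Hutchcroft}. A related inequality for a
single decision tree is due to O'Donnell and Servedio~\cite{OS}.

A \emph{decision tree} queries variables one at a time, each choice
depending on the previous answers, and then returns an output.

\begin{proposition}
\label{prop:trees}
Consider at most $J$ independent fair signs $\xi_y$ and at most $J$
decision trees with outputs $v_j\in\{-1,0,1\}$, where $J\geq2$. Assume
that, on every input, each variable is queried by at most $D$ trees with
nonzero output, where $D\geq1$. Put
$$
F=\sum_jv_j,\qquad N=\sum_j|v_j|,\qquad B=2D\log(2J)(1+\log J).
$$
Then
$$
\Prob\left(N+1\leq\frac{\Var F}{4B}\right)
\leq\exp\left(-\frac{\Var F}{8B^2}\right).
$$
\end{proposition}
\begin{proof}
We first bound the linear coefficients $f_y=\E[F\xi_y]$. Let $Y_j$ be
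the set of the variables queried by the $j$th tree. On the event
$y\notin Y_j$, neither this event nor $v_j$ is affected by $\xi_y$.
Hence $f_y=\sum_j\E[v_j\xi_y1_{y\in Y_j}]$, and in particular
$|f_y|\leq D$. Put
$$
\Lambda=\sum_yf_y^2,\qquad S_j=\sum_{y\in Y_j}f_y\xi_y,\qquad
V_j=\sum_{y\in Y_j}f_y^2 ,
$$
so that $\Lambda=\sum_j\E[v_jS_j]$. Each queried sign is fair given the
previous answers, and $\cosh x\leq e^{x^2/2}$. This gives
$\E\exp(\pm S_j/D-V_j/(2D^2))\leq1$. Let $\pi_j=\Prob(v_j\neq0)$.
Jensen's inequality, applied on the event $v_j\neq0$, yields
$$
\E\left[|v_j|\left(\frac{|S_j|}{D}-\frac{V_j}{2D^2}\right)\right]
\leq\pi_j\log\frac2{\pi_j}\leq\pi_j\log(2J)+\frac1J .
$$
We sum over $j$ and use $\sum_j|v_j|V_j\leq D\Lambda$ to obtain
\begin{equation}
\label{eq:linear}
\sum_yf_y^2\leq2D\log(2J)\,(\E N+1).
\end{equation}
The same bounds hold for the linear coefficients of $N$. They also hold
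after fixing the values of any set of variables.

Now let there be $k$ variables, and reveal them in a uniform random
order. Let $F_t$ and $N_t$ be the conditional expectations of $F$ and
$N$ after $t$ steps. If $y$ is revealed next, then each of these
martingales changes by $\xi_y$ times the corresponding conditional
linear coefficient. By~\eqref{eq:linear}, both increments have
conditional variance at most $b_t(N_t+1)$, where
$b_t=2D\log(2J)/(k-t)$. Since $\sum_tb_t\leq B$, we get
\begin{equation}
\label{eq:var}
\Var F\leq B(\E N+1).
\end{equation}
The increments are symmetric and bounded by $D$, and
$\cosh x\leq1+x^2$ for $|x|\leq1$. For $0\leq\theta\leq1/D$ it follows
that
$$
\E\left[e^{-\theta(N_{t+1}+1)}\,\middle|\,\text{the first $t$ steps}\right]
\leq e^{-(\theta-\theta^2b_t)(N_t+1)} .
$$
Iterate this backwards, starting with $\theta=1/(2B)$. The parameter
decreases by at most $1/(4B)$ in total, and so
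$\E\,e^{-(N+1)/(2B)}\leq e^{-(\E N+1)/(4B)}$. By Markov's inequality,
the event $N+1\leq(\E N+1)/4$ has probability at most
$e^{-(\E N+1)/(8B)}$. The statement now follows from~\eqref{eq:var}.
\end{proof}

\begin{corollary}
\label{cor:count}
Under the assumptions of Theorem~\ref{thm:variance}, and for $n$ large
enough, there are at least $Z/L^3-1$ large loops with probability at
least $1-\exp(-Z/L^5)$.
\end{corollary}
\begin{proof}
We take one decision tree for each run $e$ and each $0\leq i\leq4q_e+3$.
Counting the token at the left end of $e$ as slot number $0$, the tree
examines slot number $i$ of $e$. It first queries the islands at the two
ends of $e$. If the slot does not exist, belongs to the root, or is a
lower slot, the output is $0$. Otherwise the tree traces the loop
through the slot. Whenever it meets a new piece of the support, it
queries the islands at all tokens of that piece. The output is the sign
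of the loop if the loop is large and the tree started at its leftmost
point, and it is $0$ otherwise.

Then $F=Q$, and $N$ is the number of large loops. By tameness we may
take $J=24n$. An island meets at most $3L$ pieces, and a piece lies in
the support of at most $2L$ loops, so we may take $D=6L^2$. This gives
$B=O(L^2\log^2n)=O(L^{9/4})$. It remains to combine
Theorem~\ref{thm:variance} and Proposition~\ref{prop:trees}.
\end{proof}

\section{The large loops of a uniform meandric system}
\label{sec:main}

It only remains to find many wide triangles. This is the one place in
the proof of Theorem~\ref{thm:main} where we use Liouville quantum
gravity.

\begin{lemma}
\label{lem:triangle}
Let $0<\zeta<1/d$. For all large $m$, with probability at least $1/2$,
the graph $G_\infty$ contains a triangle of width $m^{1/d-\zeta}$ in
$W=[-m,m]\cap\mathbb Z$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:embedding}(1) there is an $s\in(0,1)$ such that,
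with probability at least $3/4$, we have $|\eta(t)|>s$ whenever
$|t|\geq1/2$. On this event, the cells of the vertices outside $W$ avoid
$B(0,s)$. Fix a Euclidean triangle in the interior of $B(0,s)$ whose
sides avoid $0$. Cover its sides by finitely many disks, so small that
each doubled disk lies in $B(0,s)\setminus\{0\}$ and meets at most two
sides.

By Theorem~\ref{thm:embedding}(2) there is a closed walk
$\Gamma_1\Gamma_2\Gamma_3$ in $H_m$ such that each cell of $\Gamma_i$
meets the $i$th side. Apply Theorem~\ref{thm:embedding}(3), with
$\zeta/2$ in place of $\zeta$, to each of the disks. With probability
$3/4-o(1)$, every vertex of the walk has distance at least
$m^{1/d-\zeta/2}$ from all vertices outside $W$, and also from one of
the three walks $\Gamma_i$. We have then a triangle of width
$m^{1/d-\zeta/2}/3$ in $W$ in the graph $H_m$.

Now use Theorem~\ref{thm:coupling} with $N=m^3$, and replace each edge
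of the triangle by the corresponding path in $G_\infty$. With
probability tending to $1$, all arcs with one end in $W$ have their
other end in $[-N,N]$, because a simple random walk descends by $2m+1$
within $m^3-m$ steps with probability tending to $1$. A path of
$G_\infty$ starting in $W$ then stays in $[-N,N]$ up to and including
its first vertex outside $W$. This part of the path corresponds to a
path of $H_m$ that is longer by a factor $O(\log^3m)$. Hence, for large
$m$, the new closed walk is a triangle of width $m^{1/d-\zeta}$ in $W$.
\end{proof}

The existence of a triangle of a given width in an interval $W$ only
depends on the letters at the points of $W$. Indeed, these letters
determine the edges inside $W$, as well as the points of $W$ that have a
neighbor outside $W$. We are now able to prove our main result.

\begin{theorem}
\label{thm:main}
Let $0<a<1/d$ and $\varepsilon>0$. With overwhelming probability, a
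uniform meandric system of order $n$ has at least
$n^{1-ad-\varepsilon}$ loops of diameter at least $n^a$.
\end{theorem}
\begin{proof}
We may assume that $\varepsilon<1-ad$. Put
$$
m=\lfloor n^{ad+\varepsilon/2}\rfloor,\qquad
Z=\left\lceil\frac{n}{8m}\right\rceil,\qquad R=10Ln^a,
$$
and choose $\zeta>0$ such that $(ad+\varepsilon/2)(1/d-\zeta)>a$. For
large $n$, the set $\{2,\ldots,2n\}$ contains at least $n/(2m)$ disjoint
intervals of $2m+1$ points. If the letters are independent, then so are
the events that these intervals contain a triangle of width
$m^{1/d-\zeta}$. By Lemma~\ref{lem:triangle} and Chernoff's bound, at
least $Z$ of these events occur with overwhelming probability. The same
is then true for a uniform meandric system of order $n$.

Call a frame \emph{good} if it is tame and satisfies the assumptions of
Theorem~\ref{thm:variance} with the above values of $Z$ and $R$.
Consider an outcome of order $n$ with a tame frame. Map a triangle of
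width $m^{1/d-\zeta}$ in an interval $W$ to the skeleton, and join the
images of consecutive vertices by shortest paths. By~\eqref{eq:quasi} we
obtain a triangle of width $m^{1/d-\zeta}/(2L)-O(L)$ in the set of the
tokens whose points belong to $W$. This width exceeds $10R$ for large
$n$. Together with Lemma~\ref{lem:tame}, this shows that the outcomes of
order $n$ whose frame is not good have negligible $\nu$-measure.

Next, condition on a good frame. By Theorem~\ref{thm:signs} and
Corollary~\ref{cor:count}, the probability of having fewer than
$Z/L^3-1$ large loops is at most $\exp(-Z/L^5)$. This is negligible, and
$Z/L^3-1\geq n^{1-ad-\varepsilon}$ for large $n$. Each token on the
support of a loop is within distance $2L$ of the image of a point of the
loop. By~\eqref{eq:quasi}, a large loop therefore has diameter at least
$(R-4L)/(2L)\geq n^a$ in $G(\omega)$.

The measure $\nu$ is finite, so we may integrate over the good frames.
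We conclude that the systems of order $n$ with fewer than
$n^{1-ad-\varepsilon}$ loops of diameter at least $n^a$ have negligible
$\nu$-measure. As noted in Section~\ref{sec:cut}, they also have
negligible uniform probability.
\end{proof}

\begin{corollary}
\label{cor:kth}
Let $k=k(n)$ be a positive integer with $k=n^{o(1)}$, and let $\zeta>0$.
With overwhelming probability, the $k$ largest diameters of the loops of
a uniform meandric system of order $n$ all lie between $n^{1/d-\zeta}$
and $n^{1/d+\zeta}$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:diam}. For the lower bound
we may assume that $\zeta<1/d$, and we apply Theorem~\ref{thm:main} with
$a=1/d-\zeta$ and $\varepsilon=d\zeta/2$.
\end{proof}

The case $k=1$ of Corollary~\ref{cor:kth} is~\cite[Theorem~1.5]{BGP}.
The cases $k\geq2$ answer Question~3 of~\cite{BGP} for the diameter,
with the same precision $n^{o(1)}$ as in the known estimate for the
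diameter of the whole graph.

\begin{remark}
We have not proved an upper bound matching Theorem~\ref{thm:main}. Our
proof also gives no control of the number of points on a large loop,
beyond the fact that it is at least the diameter. The reason is that a
loop with few points may have a large diameter, so removing the loops
with few points does not lead to a local formula such
as~\eqref{eq:local}. In particular, we do not address the exponent
$(3-\sqrt2)/2$ predicted in~\cite[Conjecture~1.3]{BGP}.
\end{remark}

\end{document}
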